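\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}

\title{A Parity Proof of Faithfulness for\\ Discretized Verbose Directional Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A verbose directional transform assigns to a simplicial complex in $\R^d$ one
verbose persistence diagram, Betti function, or Euler characteristic function
per direction. Fasy, Micka, Millman, Schenfisch, and Williams showed, by a
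recursive reconstruction algorithm, that any vertex- and simplex-isolating set
of directions suffices to determine the complex. In this work, we prove their
theorem by a single double count modulo two, which treats all three descriptors
at once and uses no recursion or induction. The same argument shows that only
$d+1$ of the descriptors need to be verbose. We also give closed formulas for a
faithful set of directions.
\end{abstract}

\section{Introduction}\label{sec:intro}

A shape can be described by scanning it in many directions and recording how its
topology changes during each scan. Turner, Mukherjee, and
Boyer~\cite{turner} introduced the persistent homology transform and the Euler
characteristic transform for this purpose, and proved that both are
\emph{faithful} in $\R^2$ and $\R^3$: the transform determines the shape.
Faithfulness in all dimensions was later derived~\cite{ghrist,curry} from
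Schapira's inversion formula~\cite{schapira}. A computation can use only finitely
many directions, and finite faithful sets have been found for several classes of
simplicial and cubical complexes~\cite{belton,betthauser,curry}.

One line of this work uses \emph{verbose} descriptors, which retain the
zero-length events that the usual \emph{concise} descriptors discard. Following
results for graphs~\cite{belton,efficient}, Fasy et al.~\cite{source} proved that
a simplicial complex of dimension less than $d$, with vertices in general
position in $\R^d$, is determined by its verbose descriptors in any
\emph{vertex- and simplex-isolating} set of directions. Their proof rebuilds the
complex one skeleton at a time. Each candidate simplex is tested by computing its
$k$-indegree, a count of certain $k$-dimensional cofaces. The computation recurses
over all faces and is verified by induction on dimension. Verbose Euler
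characteristic functions do not report dimensions, so they require a second
version of the argument, with even- and odd-indegrees. Ophelders and
Schenfisch~\cite{sweeping} give a different reconstruction algorithm, but it takes
indegree queries as given and refers to~\cite{source} for answering them from
descriptors. We know of no other proof of the theorem.

In this paper, we prove that theorem (Theorem~\ref{thm:main} below) by comparing
two complexes $K$ and $L$ with equal descriptors. Around a maximal simplex
$\sigma$ of $K$, the isolating directions supply one half-space for each subset
of the vertices of $\sigma$. A simplex that does not contain $\sigma$ lies in an
even number of these half-spaces, whereas $\sigma$ lies in exactly one. The
simplex counts of $K$ in these half-spaces therefore have an odd sum, which $L$
can match only by containing $\sigma$. Thus $K\subseteq L$, and the two complexes
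have the same size. Because concise descriptors also reveal parities, the proof
gives a stronger statement at no extra cost (Corollary~\ref{cor:mixed}). Finally,
in Theorem~\ref{thm:explicit}, we recover the second main result
of~\cite{source}, an explicit faithful set, with the same size bound.

The statement of Theorem~\ref{thm:main} and the isolating conditions are due
to~\cite{source}, as is the idea of combining simplex counts from directions
tilted around a simplex. The argument that locates the vertices is that of Belton
et al.~\cite{belton}. Our double count is the mod-two case of M\"obius inversion
on subsets~\cite{rota}, familiar from the fact that a multilinear polynomial over
$\mathbb{F}_2$ has odd weight exactly when it contains the product of all the
variables~\cite[Chapter~13]{codes}. Our contribution is the observation that this
count, applied to whole sublevel sets and only at maximal simplices, makes the
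indegree computations and the reconstruction unnecessary. No result
of~\cite{source} or~\cite{belton} is assumed.

\section{Background Definitions}\label{sec:background}

We work in the setting of~\cite{source}, with lighter notation. Homology has
field coefficients and is needed only to define the descriptors;
see~\cite{eh} for an introduction.

\subsection{Directional Transforms}

\paragraph*{Complexes and Heights}
We identify a \emph{simplex} with its set of vertices, which is a nonempty,
affinely independent subset of $\R^d$. A \emph{simplicial complex} $K$ in $\R^d$
is a finite set of simplices that is closed under taking nonempty subsets. The
convex hulls of its simplices are allowed to cross. We write $K_0\subset\R^d$ for
its vertex set and $|K|$ for its number of simplices. A simplex of $K$ is
\emph{maximal} if no other simplex of $K$ contains it. The complex is
\emph{GP-immersed} if $K_0$ is in general position, that is, if any $d+1$ or
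fewer vertices are affinely independent.

The \emph{height} of a point $x$ in a direction $s\in\sph^{d-1}$ is $s\cdot x$,
and $s\cdot P$ denotes the set of heights of the points of a set $P$. The words
\emph{above} and \emph{below} refer to strict inequalities of heights. A simplex
$\sigma$ has height $h_s(\sigma):=\max_{v\in\sigma}s\cdot v$, and the sublevel
sets of the lower-star filtration are
\[
    K_{s,t}:=\{\sigma\in K : h_s(\sigma)\le t\},\qquad t\in\R .
\]

\paragraph*{Verbose Descriptors}
Fix $s$, and insert the simplices of $K$ one at a time in order of height,
breaking ties so that faces come first. Each $k$-simplex is either
\emph{positive}, if it raises the $k$th Betti number, or \emph{negative}, if it
lowers the $(k-1)$st. Persistence matches the negative simplices with distinct
earlier positive simplices~\cite[Chapter~VII]{eh}. There are three types of
verbose descriptor.
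\begin{itemize}
    \item The \emph{verbose persistence diagram} (VPD) is the graded multiset
        with a point $(h_s(\sigma),h_s(\tau))$ for each matched pair
        $(\sigma,\tau)$ and a point $(h_s(\sigma),\infty)$ for each unmatched
        $\sigma$, both in degree $\dim\sigma$. Points on the diagonal are kept.
    \item The \emph{verbose Betti function} (VBF) lists, for each $k\ge0$ and
        each $t$, the numbers of positive $k$-simplices and of negative
        $(k+1)$-simplices in $K_{s,t}$.
    \item The \emph{verbose Euler characteristic function} (VECF) lists, for each
        $t$, the numbers of even-dimensional and of odd-dimensional simplices in
        $K_{s,t}$.
\end{itemize}
Our arguments hold however the ties are broken. The \emph{concise} Euler
characteristic function is $t\mapsto\chi(K_{s,t})$. It can be computed from the
usual persistence diagram or Betti functions.

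\begin{definition}[Faithfulness]\label{def:faithful}
    For a descriptor type $D$, let $D(K,s)$ be the descriptor of $K$ in direction
    $s$. For $S\subseteq\sph^{d-1}$, put $D(K,S):=\{(s,D(K,s))\}_{s\in S}$. This
    discretization of the directional transform $D(K,\sph^{d-1})$ is
    \emph{faithful} if $D(L,S)=D(K,S)$ implies $L=K$ for every simplicial complex
    $L$ GP-immersed in $\R^d$.
\end{definition}

\subsection{Tools for Comparing Complexes}

We use just one property of verbose descriptors.

\begin{lemma}[Sublevel Counts]\label{lem:count}
    Each of the VPD, VBF, and VECF of $K$ in direction $s$ determines the
    function $t\mapsto|K_{s,t}|$.
\end{lemma}

\begin{proof}
    Each simplex is recorded exactly once. For the VPD, count the coordinates
    that are at most $t$. For the VBF and the VECF, add all the numbers listed
    at $t$.
\end{proof}

Two kinds of direction appear in the hypotheses of the theorem.

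\begin{definition}[Perpendicular Directions and Perturbations]\label{def:pert}
    Let $\emptyset\neq V\subseteq P\subset\R^d$. A direction $s$ is
    \emph{$P$-perpendicular} to $V$ if the points of $V$ have a common height
    that is shared by no other point of $P$. Given such an $s$ and a set
    $W\subsetneq V$, a direction $s_*$ is a \emph{$(P,V,W,s)$-perturbation} if
    \begin{enumerate}[(i)]
        \item $s_*$ is $P$-perpendicular to $V\setminus W$;
        \item $W$ lies above $V\setminus W$ in direction $s_*$; and
        \item a point of $P\setminus V$ lies below (above) $V\setminus W$ in
            direction $s_*$ exactly when it lies below (above) $V$ in
            direction $s$.
    \end{enumerate}
\end{definition}

\section{A Faithful Discretization}\label{sec:statement}

This section recalls the two conditions of~\cite{source} and states the theorem.
Throughout, $K$ is a simplicial complex in $\R^d$ and $S\subseteq\sph^{d-1}$.

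\begin{definition}[Vertex-Isolating]\label{def:vertiso}
    The pair $(K,S)$ is \emph{vertex-isolating} if there are
    $s_0,s_1,\dots,s_d\in S$ such that $s_1,\dots,s_d$ are linearly independent
    and $x\mapsto s_0\cdot x$ is injective on the \emph{filtration grid}
    \[
        A:=\{x\in\R^d : s_i\cdot x\in s_i\cdot K_0 \text{ for } 1\le i\le d\}.
    \]
\end{definition}

\begin{definition}[Simplex-Isolating]\label{def:simpiso}
    For a simplex $\sigma\subseteq K_0$, the pair $(K,S)$ is
    \emph{$\sigma$-isolating} if $S$ contains a direction $s_\sigma$ that is
    $K_0$-perpendicular to $\sigma$, together with a
    $(K_0,\sigma,W,s_\sigma)$-perturbation for each nonempty $W\subsetneq\sigma$.
    The pair is \emph{simplex-isolating} if this holds for every $\sigma\in K$ of
    positive dimension.
\end{definition}

\begin{theorem}[Isolating Sets are Faithful, \cite{source}]\label{thm:main}
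    Suppose that $K$ is GP-immersed in $\R^d$, that $\dim K<d$, and that $(K,S)$
    is vertex-isolating. Suppose also that $(K,S)$ is simplex-isolating, or
    merely $\sigma$-isolating for every maximal $\sigma\in K$ of positive
    dimension. Then $D(K,S)$ is faithful when $D$ is any of the VPD, the VBF, and
    the VECF.
\end{theorem}

Our proof also yields the following strengthening.

\begin{corollary}[Few Verbose Descriptors Suffice]\label{cor:mixed}
    Let $K$ and $S$ be as in Theorem~\ref{thm:main}, and let $s_0,\dots,s_d$ be
    as in Definition~\ref{def:vertiso}. Suppose that a simplicial complex $L$ in
    $\R^d$ has the same VPD, VBF, or VECF as $K$ in each of these $d+1$
    directions, and the same concise Euler characteristic function as $K$ in
    every other direction of $S$. Then $L=K$.
\end{corollary}

\section{Parity-Based Proof of Theorem~\ref{thm:main}}\label{sec:proof}

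Let $L$ be a second simplicial complex in $\R^d$. We compare it with $K$, first
on vertices and then on maximal simplices.

\subsection{Vertices}

\begin{lemma}[Equal Vertex Sets, after~\cite{belton}]\label{lem:vertices}
    Let $s_0,\dots,s_d$ be as in Definition~\ref{def:vertiso}. If
    $|L_{s_i,t}|=|K_{s_i,t}|$ for all $i$ and $t$, then $L_0=K_0$.
\end{lemma}

\begin{proof}
    The size of a sublevel set jumps exactly at the heights of vertices, so
    $s_i\cdot L_0=s_i\cdot K_0$ for every $i$. The equalities for $i\ge1$ show
    that $L_0$, like $K_0$, is a subset of the grid $A$. Since
    $x\mapsto s_0\cdot x$ is injective on $A$, the equality for $i=0$ gives
    $L_0=K_0$.
\end{proof}

\subsection{Higher-Dimensional Simplices}

\begin{lemma}[Parity Test]\label{lem:parity}
    Let $\sigma$ be a maximal simplex of $K$, and let $(K,S)$ be
    $\sigma$-isolating. If $L_0=K_0$ and $|L_{s,t}|\equiv|K_{s,t}|\pmod 2$ for
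    all $s\in S$ and all $t$, then $\sigma\in L$.
\end{lemma}

\begin{proof}
    Let $B$ be the set of vertices below $\sigma$ in direction $s_\sigma$. For
    every $U\subseteq\sigma$, there are $s_U\in S$ and $t_U\in\R$ with
    \[
        \{v\in K_0 : s_U\cdot v\le t_U\}=B\cup U .
    \]
    For $U=\sigma$ and $U=\emptyset$, use $s_\sigma$ and cut at, respectively
    just below, the height of $\sigma$. For any other $U$, use a
    $(K_0,\sigma,\sigma\setminus U,s_\sigma)$-perturbation and cut at the height
    of $U$; the equality is then Definition~\ref{def:pert}.

    A simplex $\tau\subseteq B\cup\sigma$ is contained in $B\cup U$ exactly when
    $U\supseteq\tau\cap\sigma$, which holds for $2^{|\sigma\setminus\tau|}$
    subsets $U$ of $\sigma$. Hence, for both $M=K$ and $M=L$,
    \begin{equation}\label{eqn:double}
        \sum_{U\subseteq\sigma}|M_{s_U,t_U}|
        \;=\;\sum_{\tau\in M,\ \tau\subseteq B\cup\sigma}2^{|\sigma\setminus\tau|}.
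    \end{equation}
    A term on the right is odd exactly when $\tau\supseteq\sigma$. For $M=K$,
    there is exactly one odd term, because $\sigma$ is maximal. The left side has
    the same parity for $K$ and $L$, so there is also an odd term for $M=L$. Thus
    some simplex of $L$ contains $\sigma$, and $\sigma\in L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for All Three Descriptors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Suppose $D(L,S)=D(K,S)$. By Lemma~\ref{lem:count}, we have
    $|L_{s,t}|=|K_{s,t}|$ for all $s\in S$ and all $t$.
    Lemma~\ref{lem:vertices} gives $L_0=K_0$, and Lemma~\ref{lem:parity} shows
    that $L$ contains every maximal simplex of $K$ of positive dimension. Hence
    $K\subseteq L$. Taking $s=s_0$ and $t$ large gives $|L|=|K|$, so $L=K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
    The preceding proof does not use general position. It uses exact counts only
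    in the directions $s_0,\dots,s_d$, and parities elsewhere. Each simplex
    contributes $\pm1$ to the Euler characteristic, so
    $|M_{s,t}|\equiv\chi(M_{s,t})\pmod 2$ for every complex $M$.
\end{proof}

\begin{example}[Testing an Edge]
    In $\R^2$, let $u=(0,0)$, $v=(2,0)$, and $b=(1,-1)$. Let $K$ be the path with
    edges $bu$ and $uv$, and let $L$ be the path with edges $bu$ and $bv$. For
    $\sigma=uv$ and $s_\sigma=(0,1)$, the four half-planes cut out $\{b\}$,
    $\{b,u\}$, $\{b,v\}$, and $\{b,u,v\}$. The sum in~\eqref{eqn:double} is
    $1+3+2+5=11$ for $K$, and it is $1+3+3+5=12$ for $L$.
\end{example}

\begin{remark}[Reconstruction]
    The proof also tells us how to read $K$ from its descriptors. The vertices
    are the points of $A$ whose heights in direction $s_0$ are jumps of
    $t\mapsto|K_{s_0,t}|$. Equation~\eqref{eqn:double} holds with $M=K$ for every
    simplex $\sigma\subseteq K_0$ such that $(K,S)$ is $\sigma$-isolating, a
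    condition that depends only on $K_0$ and $S$. The sum is even if
    $\sigma\notin K$, and odd if $\sigma$ is maximal in $K$. So $K$ consists of
    its vertices and the faces of those $\sigma$ whose sum is odd.
\end{remark}

\section{Explicitly Building a Faithful Set}\label{sec:build}

In~\cite{source}, isolating directions are produced by subroutines for
orthogonalizing, filling planes, and tilting, and the direction $s_0$ is found by
sorting a grid of up to $|K_0|^d$ points. Here we give formulas instead. This
section is not needed for Theorem~\ref{thm:main}.

Let $K$ be GP-immersed in $\R^d$, with dimension $\kappa<d$. Suppose that it has
$n_0$ vertices and $n$ simplices, of which $m$ are maximal. We assume $n_0\ge2$;
otherwise, the standard basis $e_1,\dots,e_d$ and any further direction satisfy
Theorem~\ref{thm:main}. If $n_0>d$, put $P:=K_0$. If not, extend $K_0$ to a set
$P$ of $d+1$ affinely independent points.

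\begin{construction}[Directions in Closed Form]\label{con:explicit}
    The set $S$ consists of the following directions.
    \begin{enumerate}
        \item Let $\delta$ and $\Delta$ be the smallest and largest nonzero
            values of $|e_i\cdot(u-v)|$, over all $u,v\in K_0$ and $1\le i\le d$.
            Put $r:=1+\Delta/\delta$. Take $e_1,\dots,e_d$ and the unit vector
            $s_0$ along $(1,r,\dots,r^{d-1})$.
        \item For each maximal $\sigma\in K$ of positive dimension, choose a
            $d$-element set $F$ with $\sigma\subseteq F\subset P$, and a point
            $q\in P\setminus F$. Let $\lambda_v\colon\R^d\to\R$, for
            $v\in F\cup\{q\}$, be the barycentric coordinates of the affine basis
            $F\cup\{q\}$. For each nonempty $U\subseteq\sigma$, take the unit
            vector $s_U$ along the gradient of the affine function
            \[
                g_U:=\lambda_q+\varepsilon\sum_{v\in F\setminus U}\lambda_v,
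                \qquad\text{where}\quad
                \varepsilon:=\min_{p\in P\setminus F}
                \frac{|\lambda_q(p)|}{1+\sum_{v\in F}|\lambda_v(p)|}.
            \]
    \end{enumerate}
\end{construction}

\begin{theorem}[An Explicit Faithful Set]\label{thm:explicit}
    For the set $S$ of Construction~\ref{con:explicit}, the discretization
    $D(K,S)$ is faithful when $D$ is any of the VPD, the VBF, and the VECF.
    Moreover,
    \[
        |S|\le d+1+m(2^{\kappa+1}-1)=O(n2^{\kappa}+d).
    \]
    Given the vertices and maximal simplices of $K$, the set $S$ can be computed
    in time $O\big(dn_0\log n_0+m(d^3+d^2n_0+d2^{\kappa})\big)$ on a real RAM
    with square roots.
\end{theorem}

\begin{proof}
    Let $x\neq y$ be points of the filtration grid for $e_1,\dots,e_d$, and let
    $j$ be the last coordinate in which they differ. Then
    \[
        \Big|\sum_{i=1}^{d}r^{i-1}(x_i-y_i)\Big|
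        \;\ge\;\delta r^{j-1}-\Delta\,\frac{r^{j-1}-1}{r-1}\;=\;\delta\;>\;0,
    \]
    so $(K,S)$ is vertex-isolating.

    Next, fix $\sigma$ as in the second step. By general position, $\lambda_q$ has
    no zero on $P\setminus F$, so $\varepsilon>0$. The function $g_U$ equals $0$
    on $U$ and $\varepsilon$ on $F\setminus U$. By the choice of $\varepsilon$, it
    has the same sign as $\lambda_q$ on $P\setminus F$; in particular, it is not
    constant. Therefore $s_U$ is $K_0$-perpendicular to $U$, and it places
    $\sigma\setminus U$ above $U$. The vertices that it places below $U$ are
    those with $\lambda_q<0$, a set that does not depend on $U$. Hence $s_\sigma$
    is $K_0$-perpendicular to $\sigma$, and every other $s_U$ is a
    $(K_0,\sigma,\sigma\setminus U,s_\sigma)$-perturbation. Faithfulness now
    follows from Theorem~\ref{thm:main}.

    The size bound holds because $|\sigma|\le\kappa+1$ and $m\le n$. Sorting each
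    coordinate yields $\delta$ and $\Delta$ in time $O(dn_0\log n_0)$, and
    extending $K_0$ to $P$ takes time $O(d^3)$. For each $\sigma$, one matrix
    inversion gives the functions $\lambda_v$ in time $O(d^3)$, and evaluating
    them on $P$ gives $\varepsilon$ in time $O(d^2(n_0+d))$. Starting from
    $g_\sigma$, each remaining direction costs $O(d)$, since
    $g_{U\setminus\{v\}}=g_U+\varepsilon\lambda_v$ for $v\in U$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The faithfulness of an isolating set depends only on the sizes of sublevel sets.
Neither the persistence pairing nor the dimensions of the simplices play a role,
which is why one argument covers all three transforms. Verbose descriptors are
used for two things: to locate the vertices and to count all the simplices.
General position and the bound $\dim K<d$ are used only to ensure that isolating
directions exist; see~\cite{vertical} for what can fail when the vertices are
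collinear. The stability theorems of~\cite{source} are deduced from
Theorem~\ref{thm:main}, so they too no longer depend on a reconstruction
algorithm.

We have not improved the bound $O(n2^\kappa+d)$. The parity test needs
$2^{|\sigma|}$ half-spaces for a simplex $\sigma$, but a single direction can
supply many half-spaces. It would be interesting to know how far such sharing can
reduce the size of a faithful set toward the lower bounds of~\cite{small}.

\end{document}
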